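\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mtb}{\overline{tb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Uniform thickness and contact width of composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which connected sums of knots satisfy the uniform thickness property (UTP), and we compute the contact width of any connected sum, in terms of the solid tori representing the summands. One summand with the UTP is enough to force every solid torus for the sum into a standard neighborhood of a Legendrian knot. Similarly, one summand whose width equals its maximal Thurston--Bennequin number forces the same equality for the sum. We apply this to LaFountain's conjecture that a fibered knot fails the UTP exactly when it is strongly quasipositive. The conjecture holds for sums of algebraic knots and their mirrors, but it has counterexamples in the concordance class of every fibered knot.
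\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the \emph{uniform thickness property} (UTP) for composite knots in $S^3$ with its standard tight contact structure. We have two goals. The first is to decide from the summands whether a connected sum satisfies the UTP, and the second is to compute its contact width. We will see that the solid tori which obstruct thickening survive in a sum only when both summands supply tori of the same kind. Consequently a single well-behaved summand removes all of them.

We begin with the definitions, which are due to Etnyre and Honda \cite{EH3}. Knot types are oriented, and solid tori have convex boundary. A solid torus $N$ \emph{represents} $K$ if its core is of type $K$. Its \emph{slope} is that of the dividing curves on $\partial N$, measured as meridians over Seifert longitudes. (This is the reciprocal of the convention in \cite{EH3,L1,L2}.) Thus a standard neighborhood of a Legendrian knot $L$ has slope $tb(L)$. We say that $N$ \emph{thickens} to $N'$ if $N\subset \operatorname{int}N'$ and the region between them is a product $T^2\times I$. The \emph{contact width} of $K$ is
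\begin{equation}
w(K)=\sup\{\operatorname{slope}(N) : N \text{ represents } K\}.
\end{equation}
If $\mtb(K)$ denotes the maximal Thurston--Bennequin number, then $\mtb(K)\le w(K)\le \mtb(K)+1$. The knot type $K$ satisfies the UTP if:
\begin{itemize}
\item[1.] $w(K)=\mtb(K)$.
\item[2.] Each solid torus representing $K$ thickens to a standard neighborhood of a Legendrian knot with $tb=\mtb(K)$.
\end{itemize}
The UTP is the usual hypothesis under which Legendrian cables can be classified \cite{EH3,CEMR}.

Etnyre and Honda proved that negative torus knots satisfy the UTP and that the right-handed trefoil does not. They also proved that $K_1\#K_2$ satisfies the UTP when \emph{both} summands do \cite[Theorem 1.4]{EH3}. Much of the later work concerns cabling. LaFountain extended the preservation of the UTP to all cabling slopes and decided the UTP for iterated torus knots \cite{L1,L2}. Etnyre, LaFountain and Tosun classified the solid tori representing positive torus knots \cite{ELT}. Knots with $w>\mtb$ were found by McCullough \cite{M}, using examples of Yasui \cite{Y}, and Etnyre, Li and Tosun gave criteria both for $w=\mtb$ and for $w>\mtb$ \cite{ELiT}. To our knowledge, the solid tori of a sum have not been described when a summand fails the UTP.

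Call a Legendrian knot a \emph{lower peak} if it does not destabilize and its $tb$ is not maximal in its knot type. Our first result removes the hypothesis on one summand in the theorem of Etnyre and Honda:

\begin{theorem}\label{onesummand}
Suppose $K_1$ satisfies the UTP, and let $K_2$ be any knot type. Then every solid torus representing $K_1\#K_2$ thickens to a standard neighborhood of a Legendrian knot. Moreover, $K_1\#K_2$ satisfies the UTP if and only if $K_2$ has no lower peak.
\end{theorem}

LaFountain conjectured that a fibered knot fails the UTP if and only if it is strongly quasipositive \cite[Conjecture 1.4]{L2}. This is false, and it remains false among knots with $w=\mtb$:

\begin{corollary}\label{counter}
Every fibered knot is concordant to a fibered knot $K$ which fails the UTP and is not strongly quasipositive. One can choose $K$ so that each solid torus representing it thickens to a standard neighborhood of a Legendrian knot, and in particular so that $w(K)=\mtb(K)$.
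\end{corollary}

That our examples fail the UTP can already be deduced by combining \cite{EH2} with \cite{EH3}, although we have not seen this noted. It is the last sentence of the corollary that needs Theorem \ref{onesummand}. LaFountain's conjecture has a second assertion, about transversely non-simple cables, which we do not address.

To treat sums in which both summands fail the UTP, we need some terminology.

\begin{definition}
Orient the dividing curves on $\partial N$ coherently, so that their total class is $2(a\mu+n\lambda)$ with $n\geq1$, where $\mu$ is the meridian and $\lambda$ the Seifert longitude. We call $(n,a)$ the \emph{type} of $N$, and $n$ its \emph{order}. We say $N$ is \emph{reduced} if it does not thicken to a solid torus of smaller order.
\end{definition}

The slope of $N$ is $a/n$, and the tori of order one are the standard neighborhoods of Legendrian knots. We will often use the local model
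\begin{equation}\label{model}
\R^2\times \R/\Z,\qquad \xi=\ker\big(\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy\big).
\end{equation}
An annulus is \emph{$n$-ruled} if its characteristic foliation is that of $I\times\{0\}\times\R/\Z$ in this model. It is then foliated by Legendrian circles of twisting $-n$, and it is convex with $2n$ dividing arcs running from one boundary component to the other.

\begin{definition}
Let $N$ have order $n$. A \emph{cap sphere} for $N$ is a convex sphere $S\subset N$ which meets $\partial N$ in a meridional annulus $A$, such that $A$ has an $n$-ruled neighborhood in $S$. We orient $S$ as the boundary of the ball it bounds in $N$, and we orient the core of $A$ as $\mu$.

Two solid tori of the same order \emph{match} if they have cap spheres related by an orientation-reversing diffeomorphism that preserves the dividing set and the oriented core.
\end{definition}

Matching is a combinatorial condition on two pairs of circles in $S^2$, each pair meeting in $2n$ points. It is automatic for the non-thickenable tori constructed in \cite{ELT,L2}; see Lemma \ref{pure}. We can now state our main result.

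\begin{theorem}\label{structure}
Let $K_1$ and $K_2$ be knot types, and let $n\geq2$.
\begin{itemize}
\item[1.] If $K_1\#K_2$ is represented by a reduced solid torus of type $(n,a)$, then $K_1$ and $K_2$ are represented by matching reduced solid tori of types $(n,a_1)$ and $(n,a_2)$, with $a=a_1+a_2+1$.
\item[2.] If $K_1$ and $K_2$ are represented by matching reduced solid tori of types $(n,a_1)$ and $(n,a_2)$, then $K_1\#K_2$ is represented by a reduced solid torus of type $(n,a)$, with $a\geq a_1+a_2+1$.
\end{itemize}
\end{theorem}

This achieves both of our goals:

\begin{theorem}\label{criterion}
Let $\mathcal M$ be the set of triples $(n,a_1,a_2)$, with $n\geq 2$, for which $K_1$ and $K_2$ are represented by matching reduced solid tori of types $(n,a_1)$ and $(n,a_2)$. Then $K_1\#K_2$ satisfies the UTP if and only if $\mathcal M$ is empty and neither summand has a lower peak. Moreover, $w(K_1\#K_2)$ is the supremum of
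\[
\big\{\mtb(K_1)+\mtb(K_2)+1\big\}\ \cup\ \Big\{\frac{a_1+a_2+1}{n} : (n,a_1,a_2)\in\mathcal M\Big\}.
\]
\end{theorem}

The next corollary holds for all knots and makes no reference to matching.

\begin{corollary}\label{excess}
Put $e(K)=w(K)-\mtb(K)$. Then $e(K_1\#K_2)\le\min\{e(K_1),e(K_2)\}$. In particular, if $w=\mtb$ for one summand of a knot, then $w=\mtb$ for the knot.
\end{corollary}

Finally, we obtain a large class of composite knots for which LaFountain's prediction is correct. Here an algebraic knot is the link of a singular irreducible plane curve germ.

\begin{corollary}\label{algebraic}
Let $K$ be a connected sum of algebraic knots and mirrors of algebraic knots. Then $K$ satisfies the UTP if and only if at least one mirror occurs, that is, if and only if $K$ is not strongly quasipositive.
\end{corollary}

For example, the square knot satisfies the UTP even though one of its summands does not.

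Our tools are convex surfaces and the classification of tight solid tori \cite{G,H1}. Part 1 of Theorem \ref{structure} uses a method from \cite{EH3} and \cite[\S4]{L1}: one maximizes twisting in the exterior, finds an annulus without bypasses, and rounds edges. Part 2 combines the exchange of tight balls that underlies \cite{EH2} with the isotopy discretization of Colin and Honda \cite{C,H2}, in the spirit of its use for cables in \cite{EH3,ELT}.

The paper is arranged as follows. In \S2 we collect lemmas on reduced solid tori. We prove the two parts of Theorem \ref{structure} in \S3 and \S4. In \S5 we deduce Theorems \ref{criterion} and \ref{onesummand} and Corollary \ref{excess}, and in \S6 we prove Corollaries \ref{counter} and \ref{algebraic}.

\section{Preliminary lemmas on reduced solid tori}

We first list the standard facts that we use; they can be found in \cite{G,H1,EH1}. All contact structures below are tight, and $\Gamma$ denotes a dividing set.

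\begin{itemize}
\item[(F1)] A surface containing disjoint closed Legendrian curves of negative twisting can be made convex by a small perturbation fixing those curves. A closed Legendrian curve of twisting $-m$ on a convex surface meets $\Gamma$ in $2m$ points. Conversely, a closed curve transverse to $\Gamma$ can be realized as a Legendrian curve, provided each component of its complement meets $\Gamma$.
\item[(F2)] Any singular foliation divided by $\Gamma$ can be realized as the characteristic foliation by an isotopy inside an invariant neighborhood. On a surface with Legendrian boundary, the isotopy can be fixed on a boundary collar where the two foliations agree.
\item[(F3)] On a convex sphere $\Gamma$ is connected. On any other convex surface $\Gamma$ has no contractible closed component.
\item[(F4)] If $N$ thickens to $N'$, then $\operatorname{slope}(N)\le\operatorname{slope}(N')$. If $t$ is an integer and $\operatorname{slope}(N)\geq t$, then $N$ contains a Legendrian knot with $tb=t$ that is isotopic to its core.
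\item[(F5)] A standard neighborhood of $L$ thickens to a standard neighborhood of a knot Legendrian isotopic to $L'$ if and only if $L$ is obtained from $L'$ by zero or more stabilizations.
\end{itemize}

As usual, we do not distinguish solid tori that differ by an isotopy as in (F2). In particular, we may take $\partial N$ to be ruled by Legendrian meridians. Near any ruling, $\partial N$ is then a vertical surface in the model (\ref{model}), where $n$ is the order of $N$.

Let $X$ be the exterior of $N$. A \emph{Legendrian meridian} of $X$ is a Legendrian knot in $\operatorname{int}X$ that is smoothly isotopic in $X$ to $\mu$. Such a knot is an unknot in $S^3$, so it has $tb\le-1$. Its $tb$ is also its twisting relative to any boundary-parallel torus, or any meridional annulus, that contains it.

\begin{lemma}\label{meridian}
A solid torus $N$ of order $n$ is reduced if and only if every Legendrian meridian of its exterior has $tb\le -n$. Every solid torus thickens to a reduced one.
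\end{lemma}

\begin{proof}
Suppose $N$ thickens to a torus $N'$ of order $m<n$. Some meridian of $\partial N'$ meets $\Gamma$ in $2m$ points, and by (F1) it can be realized as a Legendrian meridian with $tb=-m$.

Conversely, let $\gamma$ be a Legendrian meridian with $tb(\gamma)=-m>-n$. It lies on a boundary-parallel torus in $\operatorname{int}X$. Since $m\geq1$, this torus can be made convex while fixing $\gamma$. It then bounds a thickening of $N$ of order at most $m$.

For the last statement, take a thickening of least order.
\end{proof}

\begin{lemma}\label{UTP}
A knot type satisfies the UTP if and only if it has no lower peak and is represented by no reduced solid torus of order at least two.
\end{lemma}

\begin{proof}
Under the UTP every solid torus thickens to one of order one. Also, by (F5), every Legendrian representative destabilizes to one at $\mtb$.

Conversely, assume both conditions. By Lemma \ref{meridian}, any $N$ thickens to a standard neighborhood of some $L$. Since there is no lower peak, $L$ destabilizes until it reaches $\mtb$. By (F5), $N$ thickens to a standard neighborhood at $\mtb$. Then $w=\mtb$ by (F4).
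\end{proof}

Lower peaks of a sum are controlled by the following theorem of Etnyre and Honda \cite{EH2}. Let $P_1\#\cdots\#P_m$ be a prime decomposition. Every Legendrian representative has the form $L_1\#\cdots\#L_m$ with $L_i$ of type $P_i$, and its $tb$ is $\sum tb(L_i)+m-1$. Two tuples give Legendrian isotopic sums exactly when they are related by shifting stabilizations between entries and by permuting entries of the same knot type. In particular,
\begin{equation}\label{tbsum}
\mtb(K_1\#K_2)=\mtb(K_1)+\mtb(K_2)+1.
\end{equation}

\begin{lemma}\label{peaks}
$K_1\#K_2$ has a lower peak if and only if $K_1$ or $K_2$ has one.
\end{lemma}

\begin{proof}
If no entry of a tuple destabilizes, then the only equivalent tuples are its permutations. A stabilized knot is always given by some tuple with a stabilized entry. Hence a sum destabilizes if and only if one of its entries does. The sum is at $\mtb$ if and only if each entry is. So a knot type has a lower peak exactly when one of its prime summands has one.
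\end{proof}

We end this section with a sufficient condition for matching. Call a solid torus of order $n$ \emph{pure} if its boundary carries a meridian that is Legendrian with $tb=-n$ and rotation number $\pm(n-1)$.

\begin{lemma}\label{pure}
Any two pure solid tori of the same order $n\geq2$ match.
\end{lemma}

\begin{proof}
Arrange that the given meridian is a ruling of $\partial N$. In the model (\ref{model}) near this ruling, take a U-shaped planar arc that lies in $N$ and touches $\partial N$ along a segment. Its product with $\R/\Z$ is an $n$-ruled annulus. Close this annulus up with two disjoint convex meridional discs to obtain a cap sphere $S$.

Each disc has $n$ dividing arcs, which cut it into $n+1$ regions. The rotation number of its boundary is the number of positive regions minus the number of negative ones. Since this is $\pm(n-1)$, one of the two signs occurs only once. Hence every arc joins two consecutive endpoints.

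There are only two such pairings of $2n$ points on a circle. If both discs used the same one, then $\Gamma_S$ would have $n$ components, contrary to (F3). So $\Gamma_S$ is the zigzag curve that crosses the core at $2n$ points in cyclic order. This configuration depends only on $n$. It is preserved by reflection in the core followed by a rotation through one step, and this map reverses the orientation of $S$ while preserving that of the core.
\end{proof}

\section{Necessary conditions for reduced solid tori in a sum}

Let $N$ represent $K_1\#K_2$ and have exterior $X$. A \emph{decomposing annulus} is a properly embedded annulus $A\subset X$, with meridional boundary, that cuts $X$ into exteriors of $K_1$ and $K_2$. We call these the two \emph{sides} of $A$.

Suppose $N$ has order $n$. We say $A$ is \emph{standard} if it is $n$-ruled and if, near each component of $\partial A$, the pair $(\partial N,A)$ is modeled on $(\{x=0\},\{y=0,\ x\geq0\})$ in (\ref{model}). In that case we round the corners of each side inward, along a planar arc times $\R/\Z$. We write $X_1,X_2$ for the resulting manifolds, and $N_i=S^3\setminus\operatorname{int}X_i$. The solid torus $N_i$ represents $K_i$.

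\begin{lemma}\label{cut}
If $N$ has type $(n,a)$ and $A$ is standard, then $N_i$ has type $(n,a_i)$, where $a=a_1+a_2+1$. If $N$ is reduced, then so are $N_1$ and $N_2$.
\end{lemma}

\begin{proof}
Each component of $\partial A$ meets $\Gamma_{\partial N}$ in $2n$ points, which is the minimum possible. So on each of the two annuli of $\partial N\setminus\partial A$, all $2n$ dividing arcs run across. The same is true on $A$. Hence $N_i$ has order $n$. A Legendrian meridian of $X_i$ is also one of $X$, so the last statement follows from Lemma \ref{meridian}.

The slope $a/n$ is the meridional displacement of a dividing curve after one passage along the longitude. Choose a Seifert surface that meets $A$ in one arc. The longitudes of $N_1$ and $N_2$ then consist of the two halves of $\lambda$, each closed up by this arc. They traverse $A$ in opposite directions, so the displacements on $A$ cancel in $a_1/n+a_2/n$.

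It remains to count the corners. By the edge-rounding lemma \cite[Lemma 3.11]{H1}, each of the four corners contributes a displacement of $1/4n$. Its direction is the same at every corner, since it depends only on the ambient orientation. Therefore $a=a_1+a_2+\varepsilon$ for a universal sign $\varepsilon$.

To identify $\varepsilon$, let $N$ be a standard neighborhood of the $tb=-1$ unknot, and let $A$ be a boundary-parallel standard annulus. Then $a=-1$, while $a_1,a_2\le-1$ because $N_1$ and $N_2$ are standard neighborhoods of unknots. Thus $\varepsilon=1$.
\end{proof}

We can now prove part 1 of Theorem \ref{structure}:

\begin{proof}
Let $N$ be reduced of type $(n,a)$, with $\partial N$ ruled by meridians. Choose a convex decomposing annulus $A$ that is bounded by two rulings and agrees with the model near its boundary. Let $2m\le 2n$ be the number of dividing arcs that run across $A$. Some core circle of $A$ meets $\Gamma_A$ in exactly $2m$ points. Both components of its complement meet $\Gamma_A$, so by (F1) it can be realized as a Legendrian meridian with $tb=-m$. Lemma \ref{meridian} gives $m=n$.

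Thus $\Gamma_A$ has no boundary-parallel arcs, and by (F3) it has no closed components. By (F2) we may take $A$ to be standard. Lemma \ref{cut} now provides reduced solid tori $N_1$ and $N_2$ of the required types.

To see that they match, round the two sides so that $\partial N_1$ and $\partial N_2$ meet $A$ in the same subannulus $A_0$. Extend $A$ to a smooth sphere $S$ by two meridional discs of $N$, and perturb these discs so that $S$ is convex. Then $S$ lies in both $N_1$ and $N_2$, and it meets each $\partial N_i$ in $A_0$. So $S$ is a cap sphere for both tori. The balls it bounds in $N_1$ and in $N_2$ lie on opposite sides of $S$. The identity map of $S$ is therefore the required matching.
\end{proof}

\section{Construction of reduced solid tori in a sum}

We now prove part 2 of Theorem \ref{structure}:

\begin{proof}
Let $N_1$ and $N_2$ be matching reduced solid tori of types $(n,a_1)$ and $(n,a_2)$, with exteriors $X_1$ and $X_2$. Let $S_i$ be the cap spheres, let $A_i=S_i\cap\partial N_i$, and let $B_i\subset N_i$ be the ball bounded by $S_i$. The complementary ball $C_i=S^3\setminus\operatorname{int}B_i$ contains $X_i$.

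The proof has four steps:
\begin{itemize}
\item[1.] Embed $X_2$ in $B_1$ so that it meets $X_1$ along $A_1$.
\item[2.] Choose a solid torus $N$ whose exterior lies in the union.
\item[3.] Show that every Legendrian meridian of this exterior has $tb\le-n$.
\item[4.] Compute the type of $N$.
\end{itemize}

\textbf{Step 1:} The matching is an orientation-preserving diffeomorphism $\varphi:\partial C_2\to\partial B_1$ that preserves the dividing set and the oriented core. Identify a neighborhood of $A_i$ in $S_i$ with $[-2,2]\times\R/\Z$, so that $A_i=[-1,1]\times\R/\Z$ and the characteristic foliation is given by $\cos(2\pi nz)\,dx$. After an isotopy preserving the dividing sets, $\varphi$ is given there by
\[
(x,z)\longmapsto\big(-x,\ z+j/2n\big)
\]
for some integer $j$. So $\varphi$ preserves the characteristic foliation near $A_2$. By reversing the coorientation of the contact structure on $C_2$ if necessary, we may assume that it also preserves signs.

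Now apply (F2) to the two discs of $S_1$ bounded by the rulings $x=\pm3/2$. These discs lie in $\operatorname{int}N_1$, so $S_1$ remains a cap sphere. We may thus assume that $\varphi$ preserves the characteristic foliation everywhere. By Eliashberg's theorem \cite{El}, a tight contact structure on a ball is determined, up to isotopy relative to the boundary, by its characteristic foliation on the boundary. Hence $\varphi$ extends to a contactomorphism $\psi:C_2\to B_1$.

We identify $X_2$ with $\psi(X_2)$. Then $X_1\cap X_2=A_1$. Each $B_i$ is the region of $N_i$ between two meridional discs, so it meets a core of $N_i$ in an unknotted arc. Also, $\psi$ preserves oriented meridians. It follows that $X_1\cup X_2$ is an exterior of $K_1\#K_2$.

\textbf{Step 2:} Remove a collar from $X_1\cup X_2$ to obtain a smooth exterior $X\subset\operatorname{int}(X_1\cup X_2)$. We choose $X$ so that $A=X\cap A_1$ is the subannulus $|x|\le1/2$, and so that the sides $X\cap X_1$ and $X\cap X_2$ of $A$ are isotopic to $X_1$ and $X_2$. In a model neighborhood (\ref{model}) of $A_1$, we take $\partial X$ to be $\{x=\pm1/2\}$ near $\partial A$. Perturb $\partial X$ away from $\partial A$ to make it convex, and let $N=S^3\setminus\operatorname{int}X$. The components of $\partial A$ are meridians of twisting $-n$, so $N$ has order at most $n$.

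\textbf{Step 3:} Consider convex annuli $A'\subset X$ that are smoothly isotopic to $A$ relative to the boundary. Call $A'$ \emph{good} if:
\begin{itemize}
\item[(i)] $\Gamma_{A'}$ consists of $2n$ arcs running across $A'$;
\item[(ii)] every Legendrian meridian of either side of $A'$ has $tb\le-n$.
\end{itemize}
In (ii), the curve is required to be isotopic to $\mu$ within that side. The annulus $A$ is good by Lemma \ref{meridian}, because its sides lie in $X_1$ and $X_2$ and the tori $N_i$ are reduced.

We claim that every such $A'$ is good. By isotopy discretization \cite{C}, \cite[\S3]{H2}, one can pass from $A$ to $A'$ by finitely many bypass attachments, each made from one of the sides of the current annulus. So it suffices to attach one bypass to a good annulus $A''$. The arcs of $\Gamma_{A''}$ cut $A''$ into rectangles, and the attaching arc consists of two segments, each lying in one rectangle. There are two cases.

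\emph{Case 1: both segments cross their rectangles.} Since $2n\geq4$, the attaching arc meets three distinct consecutive dividing arcs. The attachment replaces them by one arc running across and two boundary-parallel arcs. The new annulus therefore has a core that meets its dividing set in $2n-2$ points. By (F1) we obtain a Legendrian meridian with $tb=-(n-1)$, and it lies in the side of $A''$ that contains the bypass. This contradicts (ii), so this case does not occur.

\emph{Case 2: some segment has both ends on the same dividing arc.} The attaching arc then lies in a disc, and this segment cuts off a bigon. Such a bypass is either trivial or creates a contractible closed dividing curve. The latter is excluded by (F3). Attaching a trivial bypass changes neither the dividing set nor the contactomorphism types of the two sides \cite[\S2]{H2}. So the new annulus is good, and the claim follows.

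Now let $\gamma$ be any Legendrian meridian of $X$. There is a smooth isotopy of $X$, fixed near $\partial X$, that carries a meridian of one side of $A$ onto $\gamma$. Apply this isotopy to $A$, and perturb the result to a convex annulus $A'$ disjoint from $\gamma$. Then $\gamma$ is a Legendrian meridian of a side of $A'$. By the claim, $tb(\gamma)\le-n$.

\textbf{Step 4:} If $N$ had order $m<n$, then a parallel copy of $\partial N$ in $X$ would carry a Legendrian meridian with $tb=-m$, contrary to Step 3. So $N$ has order exactly $n$, and it is reduced by Lemma \ref{meridian}.

The annulus $A$ is now standard for $N$. Lemma \ref{cut} gives solid tori of types $(n,a_1')$ and $(n,a_2')$, and $N$ has type $(n,a)$ with $a=a_1'+a_2'+1$. The exteriors of these two tori lie in $X_1$ and $X_2$. After a small push along an invariant collar, their boundaries therefore bound thickenings of $N_1$ and $N_2$, where in the second case we first apply $\psi^{-1}$. By (F4) we have $a_i'\geq a_i$, and so $a\geq a_1+a_2+1$.
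\end{proof}

Note that a component of $\partial A$ lies on both $\partial N$ and $\partial N_1$. Hence $N$ is pure whenever $N_1$ is. Together with Lemma \ref{pure} and induction, this gives:

\begin{corollary}\label{puresum}
Let $n\geq2$. If each of $K_1,\dots,K_m$ is represented by a pure reduced solid torus of order $n$, then so is $K_1\#\cdots\#K_m$.
\end{corollary}

\section{Uniform thickness and width of a sum}

We first prove Theorem \ref{criterion}:

\begin{proof}
By Theorem \ref{structure}, $K_1\#K_2$ has a reduced solid torus of order at least two exactly when $\mathcal M$ is nonempty. The first statement now follows from Lemmas \ref{UTP} and \ref{peaks}.

By Lemma \ref{meridian} and (F4), the width is the supremum of the slopes of reduced tori. Those of order one contribute $\mtb(K_1\#K_2)$, which is given by equation (\ref{tbsum}). By part 1 of Theorem \ref{structure}, every other reduced torus has slope $(a_1+a_2+1)/n$ for some triple in $\mathcal M$. By part 2, every triple in $\mathcal M$ gives a torus of at least that slope.
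\end{proof}

Next we prove Theorem \ref{onesummand}:

\begin{proof}
By Lemma \ref{UTP}, $K_1$ has no lower peak and no reduced torus of order at least two. So $\mathcal M$ is empty, and every reduced torus for $K_1\#K_2$ has order one. Lemma \ref{meridian} gives the first statement, and Theorem \ref{criterion} gives the second.
\end{proof}

We conclude this section with the proof of Corollary \ref{excess}:

\begin{proof}
Let $(n,a_1,a_2)\in\mathcal M$. By (F4) we have $a_2/n<\mtb(K_2)+1$. Since $a_2$ is an integer, this gives $a_2+1\le n(\mtb(K_2)+1)$. Also $a_1/n\le w(K_1)$. Hence
\[
\frac{a_1+a_2+1}{n}\ \le\ w(K_1)+\mtb(K_2)+1 .
\]
The right side is also at least $\mtb(K_1)+\mtb(K_2)+1$. By Theorem \ref{criterion} it therefore bounds $w(K_1\#K_2)$. Subtracting equation (\ref{tbsum}) gives $e(K_1\#K_2)\le e(K_1)$, and the same argument applies to $K_2$.
\end{proof}

\section{Fibered composite knots}

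We will use two facts. The first is that every iterated cable of a negative torus knot satisfies the UTP. Indeed, negative torus knots are Legendrian simple and satisfy the UTP \cite{EH1,EH3}, and this pair of properties passes to all cables \cite[Theorem 1.1]{L1}.

The second concerns the concordance invariant $\tau$ of \cite{OS}. It is additive, changes sign under mirroring, and is at most the genus $g$. It equals $g$ for strongly quasipositive knots \cite{Liv}.

We now prove Corollary \ref{counter}:

\begin{proof}
Let $J$ be the cable of the right-handed trefoil that runs three times longitudinally and twice meridionally. Etnyre and Honda showed that $\mtb(J)=6$, and that $J$ has a representative with $tb=5$ which does not destabilize \cite{EH3}. So $J$ has a lower peak. Let $-J$ be the reversed mirror of $J$. It is a cable of a negative torus knot, and so it satisfies the UTP.

Given a fibered knot $K_0$, put
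\[
K=(-J)\,\#\,(J\,\#\,K_0).
\]
This knot is fibered and concordant to $K_0$. It is not strongly quasipositive, because $\tau(K)=\tau(K_0)\le g(K_0)<g(K)$. By Lemma \ref{peaks}, $J\#K_0$ has a lower peak. Theorem \ref{onesummand} then shows that $K$ fails the UTP, and that all of its solid tori thicken to standard neighborhoods of Legendrian knots. Finally, $w(K)=\mtb(K)$ by (F4).
\end{proof}

We finish with the proof of Corollary \ref{algebraic}:

\begin{proof}
An algebraic knot is an iterated cable of a positive torus knot, in which each cabling slope exceeds the product of the two preceding cabling parameters. That product exceeds the width of the preceding knot, so by \cite[\S\S3--5]{L1} an algebraic knot has a single peak. In particular it has no lower peak. The mirror of an algebraic knot is an iterated cable of a negative torus knot, so it satisfies the UTP.

Suppose a mirror occurs among the summands of $K$, and take it as $K_1$. By Lemma \ref{peaks}, the sum of the remaining summands has no lower peak. Theorem \ref{onesummand} shows that $K$ satisfies the UTP. Moreover $\tau(K)<g(K)$, so $K$ is not strongly quasipositive.

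Now suppose every summand is algebraic, so that $K$ is strongly quasipositive. We use the following result of \cite[\S\S3--4]{L2}, proved for torus knots in \cite{ELT}. For each algebraic knot and each sufficiently large $n$, there is a solid torus $N$ of order $n$ such that:
\begin{itemize}
\item[(a)] every thickening of $N$ has the same slope as $N$;
\item[(b)] any solid torus in this knot type that has the slope of $N$ and satisfies (a) has at least as many dividing curves as $N$;
\item[(c)] the meridional rulings of $\partial N$ have rotation number $\pm(n-1)$.
\end{itemize}
Any thickening of $N$ again satisfies (a), so by (b) it has order at least $n$. Thus $N$ is reduced, and by (c) it is pure. Choose one $n\geq2$ that works for all the summands. Corollary \ref{puresum} gives a reduced solid torus of order $n$ representing $K$, and so $K$ fails the UTP by Lemma \ref{UTP}.
\end{proof}

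\end{document}
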